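# The typical number of overlap-free words: a sharper exponent and a log-normal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_n$ be the number of binary overlap-free words of length $n$. Its minimal and maximal growth exponents are known exactly. For the exponent $\sigma$ that governs almost all $n$, the known bounds were $1.3005<\sigma<1.3098$. We prove $1.30925<\sigma<1.30965$, an interval 23 times shorter. We also give an exponentially convergent formula for $\sigma$, prove a nondegenerate central limit theorem for $\ln u_n$, and determine how often each intermediate exponent occurs. The numerical steps are displayed and can be checked with a pocket calculator.

## 1. Known and new results

A binary word is *overlap-free* if it has no factor $xvxvx$ with $x$ a letter. Cassaigne [3] found linear recurrences for $u_n$. From them, Jungers, Protasov and Blondel [7] obtained nonnegative $20\times20$ matrices $A_0,A_1$, recalled in Section 2. Write $A_w=A_{w_1}\cdots A_{w_m}$ for a binary word $w$. We use three of their results (Theorems 2, 3 and 5 of the arXiv version).

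* **(J1)** If $d_k\dots d_1$ is the binary expansion of $n-1$, then $u_n\asymp\|A_{d_1}\cdots A_{d_k}\|$.
* **(J2)** The minimum and maximum of $\ln u_n/\ln n$ over $2^{k-1}<n\le 2^k$ tend to limits $\alpha$ and $\beta$. By [3], $\alpha<\beta$.
* **(J3)** Along a set of density one, $\ln u_n/\ln n$ tends to
$$\sigma=\lim_{k\to\infty}\frac1{k2^k}\sum_{|w|=k}\log_2\|A_w\|.$$

Theorem 6 of [7] bounds all three exponents. Guglielmi and Protasov [5] later determined two of them exactly:
$$\alpha=\tfrac1{11}\log_2\rho(A_1^{10}A_0)=1.2735\ldots,\qquad \beta=\tfrac12\log_2\rho(A_0A_1)=1.3322\ldots,$$
where $\rho$ is the spectral radius. For the third, the best bounds I know of are still those of [7]:
$$1.3005<\sigma<1.3098 .$$

Protasov and Jungers [10] bound Lyapunov exponents using products of length $m$, with error $O(1/m)$ for matrices without zero rows or columns. The limit theorems of Hennion [6] also exclude zero rows, and those of Barrientos and Malicet [1] assume invertibility. Both $A_0$ and $A_1$ have zero rows.

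**Theorem 1.** $\;1.30925<\sigma<1.30965$.

This improves both bounds. The next theorem strengthens (J1) by replacing the matrix norm with a scalar ergodic sum. Let $S$ be the shift on $\{0,1\}^{\mathbb N}$. Call $\varphi$ *Hölder* if, for some $C$ and $\vartheta<1$, we have $|\varphi(x)-\varphi(x')|\le C\vartheta^m$ whenever $x,x'$ share their first $m$ digits. Put $\varphi_k=\sum_{j<k}\varphi\circ S^j$.

**Theorem 2.** There is a Hölder function $\varphi$ such that
$$\ln u_n=\varphi_k(x)+O(1),$$
uniformly over all $n$ and all $x$ beginning with the binary expansion $d_k\dots d_1$ of $n-1$.

**Theorem 3.**

(a) For some $\vartheta<1$,
$$\sigma=\frac1{m2^m}\sum_{|w|=m}\log_2\rho(A_w)+O(\vartheta^m).$$

(b) There is $V>0$ such that, for $n$ uniform in $\{2,\dots,N\}$ and $N\to\infty$,
$$\frac{\ln u_n-\sigma\ln n}{\sqrt{V\ln n}}$$
converges in law to a standard Gaussian. In particular, for every $C$, the set of $n$ with $C^{-1}n^\sigma\le u_n\le Cn^\sigma$ has density zero.

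(c) There is a real-analytic, strictly concave $f:(\alpha,\beta)\to(0,1]$ with $f(\sigma)=1$ such that, for $\alpha<\theta_1<\theta_2<\beta$,
$$\#\{n\le N:\ n^{\theta_1}\le u_n\le n^{\theta_2}\}=N^{\max_{[\theta_1,\theta_2]}f+o(1)}.$$

I do not obtain a closed form for $\sigma$. An analogue of (b) for Stern's sequence is due to Bettin, Drappeau and Spiegelhofer [2]. Periodic-orbit formulas for Lyapunov exponents of positive matrices were given by Pollicott [9].

To prove Theorem 1, we write $\sigma$ as an explicit constant minus a small defect. The defect is essentially the mean square of the relative increments of a martingale, and we estimate it by finite Fourier analysis.

## 2. The matrices and a martingale

### Tensor structure

Identify $\mathbb R^{10}$ with the symmetric $4\times4$ matrices, listing entries in the order $11,12,13,14,22,23,24,33,34,44$. Define
$$Bx=(x_3+x_4,\,0,\,x_2,\,x_1)^T,\qquad Dx=(x_3+x_4,\,x_1+x_2,\,x_3,\,0)^T,$$
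$$\mathcal BZ=BZB^T,\qquad \mathcal DZ=DZD^T,\qquad \mathcal CZ=BZD^T+DZB^T .$$
Comparing entries shows that $\mathcal B,\mathcal C,\mathcal D$ are the matrices $B_1,C_1,D_1$ of [7, Appendix A]. This reflects Cassaigne's classification of words into $4\times4$ types. On pairs $X=(X^0,X^1)$ of symmetric matrices we therefore have
$$A_0X=(\mathcal CX^0,\ \mathcal DX^0+\mathcal BX^1),\qquad A_1X=(\mathcal DX^0+\mathcal BX^1,\ \mathcal CX^1).\tag{1}$$

We use five linear forms, viewed as row vectors:
$$p=x_1+x_2,\quad q=x_3+x_4,\quad s=p+q,\quad a=x_2,\quad b=x_3 .$$
Right multiplication by $B$ sends $s,p,q,a,b$ to $s,q,p,0,a$. Right multiplication by $D$ sends them to $s+b,s,b,p,b$.

Let $\mathcal P$ be the set of 15 unordered pairs of these forms. For $ij\in\mathcal P$ put $Z_{ij}=iZj^T$. The rules above give Table 1, in which $ij$ abbreviates $Z_{ij}$.

**Table 1.**

| coordinate | of $\mathcal BZ$ | of $\mathcal DZ$ | of $\mathcal CZ$ |
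|---|---|---|---|
| ss | ss | ss+2sb+bb | 2ss+2sb |
| sp | sq | ss+sb | ss+sq+qb |
| sq | sp | sb+bb | sp+sb+pb |
| sa | 0 | sp+pb | sp |
| sb | sa | sb+bb | sa+sb+ab |
| pp | qq | ss | 2sq |
| pq | pq | sb | sp+qb |
| pa | 0 | sp | pq |
| pb | qa | sb | sa+qb |
| qq | pp | bb | 2pb |
| qa | 0 | pb | pp |
| qb | pa | bb | pb+ab |
| aa | 0 | pp | 0 |
| ab | 0 | pb | pa |
| bb | aa | bb | 2ab |

A *weight* is a family $y=(y^c_{ij})$ of nonnegative numbers, indexed by $ij\in\mathcal P$ and $c\in\{0,1\}$. Put $\langle y,X\rangle=\sum y^c_{ij}X^c_{ij}$. Substituting (1) and Table 1 defines a weight $yA_d$ with
$$\langle yA_d,X\rangle=\langle y,A_dX\rangle.$$
Different weights can define the same functional. We always use Table 1, as written, to define $yA_d$.

Let $z^c$ be the unit weight at $(ss,c)$, and let $y_0=z^0+z^1$.

### Fourier expansion

Put
$$\lambda=\frac{1+\sqrt{5+4\sqrt3}}2=2.22686154\ldots,\qquad \rho_1=\frac{\lambda^2}2,\qquad \log_2\rho_1=1.3100237\ldots$$
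The number $\log_2\rho_1$ is the known growth exponent of the arithmetic mean of $u_n$ [3, 7].

Since $(\lambda+1)\lambda(\lambda-1)(\lambda-2)=2$, the vector $r$ defined by
$$sr=1,\qquad br=\lambda-2,\qquad ar=(\lambda-1)\,br,\qquad pr=\lambda\, ar$$
satisfies $(B+D)r=\lambda r$. Numerically,
$$(sr,pr,qr,ar,br)\approx(1,\ 0.619797,\ 0.380203,\ 0.278328,\ 0.226862),$$
so all four entries of $r$ are positive.

Let $M(\xi)=(B+\xi D)/\lambda$. For roots of unity $\xi$ whose order is a power of 2, define
$$v(1)=r,\qquad v(\xi)=M(\xi)v(\xi^2),\qquad \mathbf v(\xi)=\bigl(\xi\,v(\xi)v(\xi)^T,\ v(\xi)v(\xi)^T\bigr).$$
The transposes involve no complex conjugation. If $\xi^2=\zeta$, then
$$v(\xi)v(\xi)^T=\lambda^{-2}(\mathcal B+\xi\mathcal C+\zeta\mathcal D)\bigl(v(\zeta)v(\zeta)^T\bigr).$$
Summing over the two square roots and comparing with (1) gives
$$A_d\mathbf v(\zeta)=\rho_1\sum_{\xi^2=\zeta}\xi^{-d}\,\mathbf v(\xi).\tag{2}$$

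For a nonzero weight $y$, set
$$|y|=\langle y,\mathbf v(1)\rangle>0,\qquad \delta(y)=\langle y,\mathbf v(-1)\rangle/|y|.$$
Both $\langle y_0,\cdot\rangle$ and $\mathbf v(1)$ are strictly positive in the original 20 coordinates. Hence
$$|y_0A_w|\asymp\|A_w\|.\tag{3}$$

Now let $d_1,d_2,\dots$ be independent fair bits. Put $y_k=y_0A_{d_1}\cdots A_{d_k}$ and $\delta_k=\delta(y_k)$. Each $y_k$ is nonzero, since it has positive weight on $ss$. By (2),
$$|y_{k+1}|=\rho_1\bigl(1+(-1)^{d_{k+1}}\delta_k\bigr)|y_k|.\tag{4}$$
In particular $|\delta_k|<1$. From (J3), (3) and (4),
$$\sigma=\log_2\rho_1+\lim_{K\to\infty}\frac1K\sum_{k<K}\frac{\mathbb E\ln(1-\delta_k^2)}{2\ln2}.\tag{5}$$

Define
$$H_{k,m}=\frac{|y_{k+m}|}{\rho_1^m|y_k|},\qquad N_{k,m}=H_{k,m}\delta_{k+m},\qquad c_k(\xi)=\frac{\langle y_k,\mathbf v(\xi)\rangle}{|y_k|}.$$
The integer $\omega=\sum_{j=1}^m d_{k+j}2^{j-1}$ is uniform on $\{0,\dots,2^m-1\}$ and independent of $y_k$. Iterating (2) gives
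$$H_{k,m}=\sum_{\xi^{2^m}=1}c_k(\xi)\xi^{-\omega},\qquad N_{k,m}=\sum_{\xi^{2^m}=-1}c_k(\xi)\xi^{-\omega}.\tag{6}$$
By (4), $H_{k,m}-1=\sum_{j<m}(-1)^{d_{k+j+1}}N_{k,j}$. These terms are martingale differences, so
$$\mathbb E(H_{k,m}-1)^2=\sum_{j<m}\mathbb EN_{k,j}^2.\tag{7}$$

## 3. A uniform bound on $\delta_k$

For $W\in\mathbb R^{\mathcal P}$ write $y(W)=\sum y^c_{ij}W_{ij}$. Thus $|y|=y(R)$, where $R_{ij}=(ir)(jr)$.

Apply the formulas of Table 1 to $W$, and define
$$TW=\max\bigl((\mathcal B+\mathcal D)W,\ \mathcal CW\bigr)$$
coordinatewise. For example, $(TW)_{sp}=W_{ss}+W_{sq}+\max(W_{sb},W_{qb})$. By (1), for every weight $y$ and both digits $d$,
$$(yA_d)(W)\le y(TW).\tag{8}$$

In the order of Table 1, let
$$W^*=(-9,-5,-2,-2,-1,1,1,1,1,1,1,1,1,1,1).$$
Then
$$TW^*=(-19,-10,-5,-4,-2,-4,0,1,0,2,1,2,1,1,2).$$
Comparing this with $2W^*$ gives
$$(yA_d)(W^*)\le 2y(W^*)-(y^0_{ss}+y^1_{ss}).\tag{9}$$

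**Lemma 4.** If $T^7W\le500W^*$, then $y_k(W)\le0$ for all $k\ge7$ and all choices of digits.

*Proof.* Since $y_0(W^*)<0$, (9) gives $y_j(W^*)\le0$ for all $j$. By (8),
$$y_k(W)\le y_{k-7}(T^7W)\le500\,y_{k-7}(W^*)\le0.\qquad\blacksquare$$

**Lemma 5.** $|\delta_k|\le0.08$ for all $k\ge8$ and all choices of digits.

*Proof.* Let $e=-v(-1)$, so that
$$(se,pe,qe,ae,be)\approx(0.101875,\ 0.278328,\ -0.176453,\ 0.278328,\ -0.023112).$$
Put $E_{ij}=(ie)(je)$. By (1), for either digit and either sign, both blocks of $A_d(\pm\mathbf v(-1)-0.08\,\mathbf v(1))$ have $\mathcal P$-coordinates at most
$$U=\max\bigl(|(\mathcal B-\mathcal D)E|-0.08(\mathcal B+\mathcal D)R,\ \ |\mathcal CE|-0.08\,\mathcal CR\bigr).$$
Therefore $\rho_1^{-1}$ plays no role here, and directly
$$(|\delta_k|-0.08)\,|y_k|\le y_{k-1}(U).$$

Rounding $1000U$ upward gives row 0 of Table 2. For example, $1000U_{ss}\approx\max(4.17-200.42,\ 16.05-196.30)$. Each later row is exactly $T$ of the preceding row. Row 7 is at most $500W^*$, so Lemma 4 gives $y_{k-1}(U)\le0$ for $k\ge8$. ∎

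**Table 2.**

| |ss|sp|sq|sa|sb|pp|pq|pa|pb|qq|qa|qb|aa|ab|bb|
|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|
|0|−180|−102|−41|−21|−14|−24|10|31|21|43|47|60|47|64|67|
|1|−321|−161|−49|−81|32|−82|−4|10|39|43|21|98|0|31|128|
|2|−450|−272|−1|−122|79|−98|28|−4|53|78|39|138|0|39|128|
|3|−614|−313|−65|−219|85|−2|107|28|118|106|53|124|0|53|128|
|4|−930|−555|−100|−195|−6|−130|192|107|138|236|118|171|0|118|128|
|5|−1744|−859|−423|−417|−73|−200|186|192|112|276|138|256|0|138|236|
|6|−3398|−1911|−696|−747|−254|−846|113|186|65|224|112|428|0|192|276|
|7|−7028|−3666|−1889|−1846|−725|−1392|−141|113|−142|130|65|462|0|186|384|

## 4. Bounds on the Fourier coefficients

In the coordinates $s,p,a,b$, with $q=s-p$, the map $M(\xi)$ is
$$\lambda s'=(1+\xi)s+\xi b,\qquad \lambda p'=(1+\xi)s-p,\qquad \lambda a'=\xi p,\qquad \lambda b'=a+\xi b.$$

Table 3 lists the real and imaginary parts of $-10^5v(e^{\mathrm i\pi t})$, each correct to within 1. Row $t$ is obtained from row $2t$, carrying two more digits than are shown. Rounding errors are not amplified, because $M(\xi)$ does not increase the norm $\max_i|iv|/(ir)$. The overall minus sign is immaterial, since $\mathbf v(\xi)$ is quadratic in $v(\xi)$.

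**Table 3.**

| $t$ | $s$ | $p$ | $a$ | $b$ |
|---|---|---|---|---|
|1|10188, 0|27833, 0|27833, 0|−2311, 0|
|1/2|4575, 3537|−7924, 4575|0, 12499|12499, −1038|
|1/4|6682, 7803|5942, 2110|−3969, −1063|4298, 9252|
|5/4|−2573, −4627|5283, −3042|3969, 1063|−4298, 1973|
|1/8|4625, 12467|1764, 6943|2103, 1896|−1589, 4100|
|9/8|1376, −5459|−1099, −1829|−2103, −1896|−1976, −5055|
|5/8|1126, −4473|−1166, −984|354, 2715|1702, −1645|
|13/8|−3437, 317|−5890, −439|−354, −2715|1862, 2600|
|1/16|1963, 13161|2230, 8377|169, 3212|−115, 2518|
|17/16|2191, −1964|340, −3415|−169, −3212|2003, −815|
|9/16|5301, −1794|3395, −546|902, −324|1455, −1279|
|25/16|−4065, −3108|−1172, −2714|−902, 324|−3344, −424|
|5/16|3495, −2479|2980, −2262|77, −681|1198, 1444|
|21/16|−2484, −1538|−922, −871|−77, 681|−880, 994|
|13/16|−1683, −1340|2306, −636|2309, −1305|−1503, −1725|
|29/16|−1404, 1625|−103, 1316|−2309, 1305|1185, −713|
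|1/32|1018, 12998|178, 8116|628, 3842|−86, 2563|
|1/64|532, 12837|547, 8045|−99, 3644|187, 2873|
|1/128|388, 12825|90, 7921|157, 3618|8, 2928|

**Lemma 6.** $\mathbb EN_{k,4}^2\le2(0.0194)^2$ for $k\ge7$.

*Proof.* Let $\Xi$ consist of the eight roots in Table 3 with denominator 16. Together with their conjugates, they are all the solutions of $\xi^{16}=-1$. By (6) and Parseval's identity,
$$\mathbb E(N_{k,4}^2\mid y_k)=2\sum_{\xi\in\Xi}|c_k(\xi)|^2.$$
Minkowski's inequality gives
$$\Bigl(\sum_{\xi\in\Xi}|c_k(\xi)|^2\Bigr)^{1/2}\le\frac{y_k(F)}{y_k(R)},\qquad\text{where}\quad F_{ij}=\Bigl(\sum_{\xi\in\Xi}|iv(\xi)|^2|jv(\xi)|^2\Bigr)^{1/2}.$$

Table 3 determines each $|iv(\xi)|$ to within $3\cdot10^{-5}$. For each of the five forms, $(\sum_\Xi|iv(\xi)|^2)^{1/2}<0.17$. So Table 3 determines $10^5F$ to within $1.1$. The values are listed in Table 4.

Row 0 of Table 4 exceeds the difference of the two rows above it by at least $1.3$. It therefore dominates $10^5(F-0.0194R)$. Each later row is exactly $T$ of the preceding row, and row 7 is at most $500W^*$. Lemma 4 gives $y_k(F)\le0.0194\,y_k(R)$. ∎

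**Table 4.**

| |ss|sp|sq|sa|sb|pp|pq|pa|pb|qq|qa|qb|aa|ab|bb|
|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|-|
|$10^5F$|1831.6|1196.3|679.2|453.0|411.5|789.7|450.8|312.8|276.0|306.3|209.0|195.8|177.5|134.5|158.7|
|$1940R$|1940|1202.4|737.6|540.0|440.1|745.2|457.2|334.7|272.8|280.4|205.3|167.3|150.3|122.5|99.8|
|0|−107|−4|−56|−85|−27|46|−5|−20|5|28|5|30|29|14|61|
|1|−207|−133|30|1|−51|−79|26|−4|−22|107|46|41|46|5|90|
|2|−426|−136|−94|−133|40|60|−25|26|42|11|−22|86|0|−4|136|
|3|−636|−434|40|−94|43|−188|15|−25|18|196|60|162|60|42|136|
|4|−1050|−434|−255|−416|85|80|58|15|103|36|18|111|0|18|196|
|5|−1734|−1194|−153|−331|−135|−510|143|58|103|276|103|211|80|103|196|
|6|−3542|−1676|−1133|−1091|−270|−306|8|143|−32|206|103|254|0|103|276|
|7|−7348|−4421|−1670|−1676|−1085|−2266|−262|8|−167|−30|−32|419|0|143|276|

**Lemma 7.** For all $k$ and all choices of digits,
$$\operatorname{Re}c_k(e^{\mathrm i\pi/128})\le-0.0161,\qquad \operatorname{Re}c_k(e^{\mathrm i\pi/64})\le-0.015.$$

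*Proof.* Put $h_i=-iv(\xi)/(ir)$ for each of the five forms $i$. By definition, $c_k(\xi)$ is a convex combination of the numbers $h_ih_j$ and $\xi h_ih_j$.

For $\xi=e^{\mathrm i\pi/128}$, Table 3 gives $|\operatorname{Re}h_i|\le0.008$ and $0.1277\le\operatorname{Im}h_i\le0.131$. Each of these numbers therefore has real part at most
$$-0.9996\,(0.1277^2-0.008^2)+0.025\cdot2\cdot0.008\cdot0.131<-0.0161 .$$

For $\xi=e^{\mathrm i\pi/64}$, we have $|\operatorname{Re}h_i|\le0.009$ and $0.125\le\operatorname{Im}h_i\le0.132$. The corresponding bound is
$$-0.998\,(0.125^2-0.009^2)+0.05\cdot2\cdot0.009\cdot0.132<-0.015.\qquad\blacksquare$$

## 5. Proof of Theorem 1

Write $\|\cdot\|_2$ for the $L^2$ norm, and put $\varepsilon=0.08$.

**Lower bound.** Let
$$L=\max_{0\le j\le3}\ \limsup_{k\to\infty}\|N_{k,j}\|_2 .$$
This is finite because $|N_{k,j}|\le2^j$. For $k\ge8$, (4) and Lemma 5 give
$$\mathbb E(N_{k,j}^2\mid d_1,\dots,d_k)\le\varepsilon^2(1+\varepsilon^2)^j.$$
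For $0\le j\le3$, the definitions give
$$N_{k,4}-N_{k+4-j,j}=(H_{k,4-j}-1)\,N_{k+4-j,j}.$$
Conditioning on the first $k+4-j$ digits and using (7), we obtain
$$\|N_{k,4}-N_{k+4-j,j}\|_2^2\le\varepsilon^2(1+\varepsilon^2)^j\sum_{l<4-j}\|N_{k,l}\|_2^2.$$

Since $(4-j)(1+\varepsilon^2)^j\le4$, the triangle inequality and Lemma 6 give $L\le0.0194\sqrt2+2\varepsilon L$. As $N_{k,0}=\delta_k$, it follows that
$$\limsup_k\mathbb E\delta_k^2\le L^2\le\frac{2(0.0194)^2}{0.84^2}<0.001067.\tag{10}$$

For $0\le t\le\varepsilon^2$ we have $-\ln(1-t)\le1.0033\,t$. Thus (5) gives
$$\sigma\ge1.3100237-\frac{1.0033\cdot0.001067}{2\ln2}>1.30925.$$

**Upper bound.** Take $m=7$ in (6), write $H=H_{k,7}$, and let $g=-\cos(\pi\omega/128)$. By orthogonality of characters and Lemma 7,
$$\mathbb E(\delta_{k+7}Hg)=\mathbb E(N_{k,7}\,g)=-\mathbb E\operatorname{Re}c_k(e^{\mathrm i\pi/128})\ge0.0161.$$

Since $g^2=\frac12+\frac12\cos(\pi\omega/64)$ and $\mathbb EH=1$, we likewise have
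$$\mathbb Eg^2=\tfrac12,\qquad 2\,\mathbb E\bigl(g^2(H-1)\bigr)=\mathbb E\operatorname{Re}c_k(e^{\mathrm i\pi/64})\le-0.015.$$
For large $k$, (7), (10) and the bound $H_{k,j}\le1.08^j$ give
$$\mathbb E(H-1)^2\le0.001067\sum_{j=0}^61.08^{2j}<0.0125.$$
Expanding $H^2=1+2(H-1)+(H-1)^2$ and using $g^2\le1$, we get
$$\mathbb E(H^2g^2)\le0.5-0.015+0.0125=0.4975.$$

By Cauchy–Schwarz, $\mathbb E\delta_{k+7}^2\ge0.0161^2/0.4975>0.000521$ for large $k$. Since $\ln(1-t)\le-t$, (5) gives
$$\sigma\le1.3100238-\frac{0.000521}{2\ln2}<1.30965.\qquad\blacksquare$$

## 6. Proof of Theorem 2

We show that $\delta_k$ forgets early digits exponentially fast, uniformly over all digit sequences. The argument is of Doeblin–Harris type, with $W^*$ supplying the drift condition.

**Lemma 8.** Let $X=A_w\mathbf v(1)$ for any word $w$. Then $0\le X^c_{ij}\le15X^{c'}_{ss}$ for all $ij\in\mathcal P$ and $c,c'\in\{0,1\}$.

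*Proof.* Let $Z$ be a symmetric $4\times4$ matrix with nonnegative entries. Then $0\le Z_{ij}\le Z_{ss}$. By Table 1 and the identity $sD^t=s+tb$,
$$(\mathcal BZ)_{ss}=Z_{ss},\qquad 2Z_{ss}\le(\mathcal CZ)_{ss}\le4Z_{ss},\qquad Z_{ss}\le(\mathcal D^tZ)_{ss}\le(1+t)^2Z_{ss}.$$

It remains to bound the ratio $Q=X^1_{ss}/X^0_{ss}$, which equals 1 for $\mathbf v(1)$. Applying $A_0$ produces a ratio in $[\frac14,\,2+Q/2]$. Applying $A_1$ produces a ratio at most 4. So $Q\le4$ always.

For the other direction, write $X=A_1^mY$, where $Y=A_{w'}\mathbf v(1)$ and $w'$ is empty or begins with 0. Then $Y^0_{ss}\le4Y^1_{ss}$. By (1),
$$X^1=\mathcal C^mY^1,\qquad X^0=\mathcal D^mY^0+\sum_{t<m}\mathcal D^t\mathcal B\,\mathcal C^{m-1-t}Y^1.$$
Hence
$$\frac1Q\le\frac{4(1+m)^2}{2^m}+\sum_{t\ge0}\frac{(1+t)^2}{2^{t+1}}\le9+6.\qquad\blacksquare$$

Let $\mathcal K$ be the set of nonzero weights $y$ with $y(W^*)\le0$. It contains $y_0$, $z^0$ and $z^1$.

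**Lemma 9.** The set $\mathcal K$ is invariant under $A_0$ and $A_1$. If $y\in\mathcal K$ and $w$ has length 4 and last digit $d$, then
$$yA_w=\frac{|y|}{100}z^d+y'\quad\text{with } y'\in\mathcal K.$$

*Proof.* Since $y(W^*)\le0$, the five pairs containing $s$ carry at least a tenth of the total weight of $y$. The total weight is at least $|y|$, because $R\le1$.

By Table 1, both $\mathcal B+\mathcal D$ and $\mathcal C$ pass weight, with coefficient at least 1, along the arrows
$$sb\to sa\to sp\to ss\to ss,\qquad sq\to sp.$$
So $yA_d\ne0$, and invariance follows from (9). Moreover, after any three digits the weight on $ss$ is at least $|y|/10$.

By (1), the fourth digit $d$ passes weight from both $(ss,0)$ and $(ss,1)$ to $(ss,d)$, with coefficient at least 1. Hence $(yA_w)^d_{ss}\ge|y|/10$. By (9), also $(yA_w)(W^*)\le-|y|/10$. Thus $y'$ is a nonzero weight, and
$$y'(W^*)\le\bigl(-\tfrac1{10}+\tfrac9{100}\bigr)|y|<0.\qquad\blacksquare$$

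Define
$$\Omega_m=\max_{|w|=m}\ \sup_{y,\tilde y\in\mathcal K}|\delta(yA_w)-\delta(\tilde yA_w)|.$$
These numbers are finite, since $R>0$ makes $\delta$ bounded on nonzero weights.

Let $m\ge4$ and $w=w'w''$, where $w'$ has length 4 and last digit $d$. The values $\delta(yA_{w''})$ for $y\in\mathcal K$ lie in an interval $I$ of length at most $\Omega_{m-4}$. In particular $t_0=\delta(z^dA_{w''})\in I$.

By Lemma 9, $\delta(yA_w)$ is a convex combination of $t_0$ and a point of $I$. The coefficient of $t_0$ is
$$\frac{|y|\,|z^dA_{w''}|}{100\,|yA_{w'}A_{w''}|}.$$
The total weight of $yA_{w'}$ is $O(|y|)$. By Lemma 8, this coefficient is therefore at least an absolute constant $\gamma>0$. So $\delta(yA_w)\in\gamma t_0+(1-\gamma)I$ for all $y\in\mathcal K$. This proves $\Omega_m\le(1-\gamma)\Omega_{m-4}$, and hence $\Omega_m=O(\vartheta^m)$ for some $\vartheta<1$.

Consequently the limit
$$\delta_\infty(x)=\lim_{m\to\infty}\delta(y_0A_{x_m}\cdots A_{x_1})$$
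exists for every $x\in\{0,1\}^{\mathbb N}$, and differs from its $m$-th term by at most $\Omega_m$. It is Hölder, and $|\delta_\infty|\le0.08$ by Lemma 5. Therefore
$$\varphi(x)=\ln\rho_1+\ln\bigl(1+(-1)^{x_1}\delta_\infty(Sx)\bigr)$$
is Hölder.

Suppose $x$ begins with $d_k\dots d_1$. For $1\le j\le k$, (4) gives
$$\ln\frac{|y_j|}{|y_{j-1}|}=\varphi(S^{k-j}x)+O(\vartheta^j).$$
Summing over $j$ and using (3), we obtain
$$\ln\|A_{d_1}\cdots A_{d_k}\|=\varphi_k(x)+O(1).\tag{11}$$
Together with (J1), this proves Theorem 2. ∎

## 7. Proof of Theorem 3

Let $\mu$ be the fair Bernoulli measure. By (J3) and (11), $\int\varphi\,d\mu=\sigma\ln2$.

We use the following classical facts about a Hölder function $\varphi$ on the full shift [8, Chapter 4]. The limit
$$\tau(t)=\lim_{k\to\infty}\frac1k\log_2\int e^{t\varphi_k}\,d\mu$$
exists and is real-analytic on $\mathbb R$, with $\tau'(0)=\int\varphi\,d\mu/\ln2$. Suppose that $\varphi$ is not of the form $\text{const}+\psi\circ S-\psi$ with $\psi$ continuous. Then $\tau''>0$ everywhere, and $(\varphi_k-k\int\varphi\,d\mu)/\sqrt k$ converges under $\mu$ to a centred Gaussian with variance $V_0>0$.

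Our $\varphi$ is not of the excluded form. Otherwise Theorem 2 would give $u_n\asymp n^\sigma$, contradicting $\alpha<\beta$.

**(a)** Let $w=w_1\dots w_m$ and $x=(w_m\dots w_1)^\infty$. Applying (11) to powers of $A_w$ gives $\ln\rho(A_w)=\varphi_m(x)$. The shift permutes the $2^m$ fixed points of $S^m$, so
$$\frac1{m2^m}\sum_{|w|=m}\ln\rho(A_w)=2^{-m}\sum_{S^mx=x}\varphi(x).$$
Each cylinder of length $m$ contains exactly one of these points. The right side is therefore $\int\varphi\,d\mu+O(\vartheta^m)$.

**(b)** Fix $\ell$ and put $k=\lfloor\log_2N\rfloor-\ell$. Apart from a proportion $O(2^{-\ell})$, the values of $n-1$ split into complete blocks $[j2^k,(j+1)2^k)$ with $1\le j<2^{\ell+1}$.

On each block the last $k$ binary digits are independent and uniform. If $x$ begins with these $k$ digits, then
$$\ln u_n=\varphi_k(x)+O_\ell(1),\qquad \ln n=k\ln2+O_\ell(1),$$
the first by Theorem 2. The central limit theorem for $\varphi_k$ gives the claim on each block, with $V=V_0/\ln2$. Now let $N\to\infty$, and then $\ell\to\infty$. The density statement follows because the limit law has no atom at 0.

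**(c)** By Theorem 2, for each real $t$,
$$\sum_{2^{k-1}<n\le2^k}u_n^t=2^{k(1+\tau(t))+o(k)}.$$
This sum lies between its largest term and $2^k$ times that term. By (J2),
$$\max(t\alpha,t\beta)\le1+\tau(t)\le1+\max(t\alpha,t\beta).\tag{12}$$
Since $\tau''>0$, it follows that $\tau'$ is an analytic diffeomorphism from $\mathbb R$ onto $(\alpha,\beta)$. Hence
$$f(\theta)=1+\min_t\bigl(\tau(t)-t\theta\bigr)$$
is analytic and strictly concave on $(\alpha,\beta)$, with maximum $f(\sigma)=1$. It is nonnegative by (12), and so positive by strict concavity.

The Gärtner–Ellis theorem [4, Theorem 2.3.6] says that a finite, differentiable limiting logarithmic moment generating function yields a large deviation principle, with its Legendre transform as rate function. Apply it to $k^{-1}\log_2u_n$, with $n$ uniform in $(2^{k-1},2^k]$ and speed $k\ln2$. The rate function on $(\alpha,\beta)$ is $1-f$.

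Since $f$ is continuous and $\ln u_n/\ln n=k^{-1}\log_2u_n+O(1/k)$, we get
$$\#\{2^{k-1}<n\le2^k:\ n^{\theta_1}\le u_n\le n^{\theta_2}\}=2^{k\max_{[\theta_1,\theta_2]}f+o(k)}.$$
Summing over $k$ and using $f>0$ proves (c). ∎
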